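\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bp}{\widehat{\mathbf{p}}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bP}{\mathbf{P}}

\title{Pseudorandom Hashing for Space-bounded Computation,\\ One Query at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
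We give a short proof of the main theorem of Kacham, Pagh, Thorup and Woodruff (FOCS 2023): their generator HashPRG, a $b$-ary relative of Nisan's generator, fools space-bounded computation. We run the generator depth first and replace its hash values by fresh random strings, one at a time, in the order in which they are requested. At each replacement no hash function has been used yet, so the state of the computation is independent of all of them, and a single variance calculation bounds the cost of the step. The argument needs no transition matrices, no notion of a good hash function, no union bound over pairs of states, and no induction on the depth.

The resulting bound is also sharper. For $b^k$ blocks of $n$ bits and a machine with $w$ bits of memory, the error is below $b^k\,2^{(w-n)/2}$, even if the hash functions are revealed at the end. The same proof applies to Nisan's original generator.
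\end{abstract}

\tableofcontents

\section{Introduction}

A streaming algorithm often has to look up the same random value many times, and it has no room to store all the values it uses. The standard remedy, due to Indyk~\cite{Indyk}, is to store the seed of Nisan's pseudorandom generator~\cite{Nisan} and to recompute blocks of its output on demand. Each lookup then costs a logarithmic number of hash evaluations. Kacham, Pagh, Thorup and Woodruff~\cite{KPTW} showed that a longer seed can bring this cost down to a constant. Their generator, HashPRG, labels a $b$-ary tree of depth $k$. The root gets a random label, the labels of the children of a node are obtained by hashing the label of that node, and the leaves form the output.

The seed is short because all nodes on a level share one hash function. This sharing is also the difficulty in the analysis. When a machine reading the output arrives at a node, its state is already correlated with the hash function used there. The usual proofs deal with the correlation by showing that the function works for every state the machine could be in. We show that the comparison with true randomness can be ordered so that the correlation never arises.

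\subsection{Our Results}

We reprove the following theorem, for the same generator and for any $2$-wise independent hash family.

\begin{theorem}[Informal, \cite{KPTW}]\label{thm:informal}
Let $c=1/9$ and suppose $b^k\le 2^{cn}$. HashPRG stretches $O(bkn)$ random bits to $b^k$ blocks of $n$ bits, and it fools every one-pass algorithm with $cn$ bits of memory up to error $2^{-cn}$. Computing any one block takes $k$ evaluations of $2$-wise independent hash functions on $n$-bit strings.
\end{theorem}

The formal version is Theorem~\ref{thm:main}. It includes the two further guarantees of~\cite{KPTW}: almost every fixed choice of the hash functions works for all start states at once, and the output distribution is symmetric. It can therefore be used in their streaming applications, which we do not revisit.

The proof gives more than Theorem~\ref{thm:informal} asks for. To fool $w$ bits of memory with error $\varepsilon$, it suffices to use blocks of length
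\[
    n\ \ge\ w+2\log_2(b^k/\varepsilon).
\]
The bound in~\cite[Section~3.2]{KPTW} is nontrivial only when $n>3w$. Remark~\ref{rem:tail} compares the two directly.

\subsection{Previous Work}

\paragraph{Analyses based on mixing.}
Nisan~\cite{Nisan} shows that a random hash function mixes all the pairs of sets arising from triples of states, and then compares transition matrices by induction on the depth. Kacham et al.~\cite{KPTW} simplify this and extend it to every $b$. They treat the $b$ children of a node as one long hash value, which we do as well, and so need only pairs of states. Their proof has a variance calculation followed by Chebyshev's inequality, a union bound over pairs of states, a norm inequality for matrix powers, and an induction that tracks both an error and a failure probability. Of these steps we keep only the variance calculation.

Goldreich has given two presentations of the analysis of Nisan's binary generator. His textbook~\cite[Section~8.4.2.1]{GoldreichBook} repeatedly contracts the machine. His later note~\cite{GoldreichNote} instead considers a sequence of distributions that the machine may read, and in that respect it is the closest precedent for our proof. Its main tool is still the mixing property, which we do not use.

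\paragraph{Analyses based on recycling.}
The generators of Nisan and Zuckerman~\cite{NZ} and of Impagliazzo, Nisan and Wigderson~\cite{INW} use extractors and expanders to reuse a seed; see~\cite{HH} for a survey. Their analyses show that a small state reveals little about the seed that produced it. The idea of using the state as a bottleneck within a hybrid argument comes from this line of work. We apply it only to the state in which the machine \emph{leaves} a subtree. The state in which it \emph{enters} reveals nothing about the hash functions in our hybrids, so there is no entropy loss to account for.

\paragraph{The ingredients of our proof.}
Replacing labels in a tree by random strings is the method of Goldreich, Goldwasser and Micali~\cite{GGM}. Our variance calculation, Lemma~\ref{lem:hash}, is a case of the ``crooked'' version, due to Dodis and Smith~\cite{DS}, of the leftover hash lemma~\cite{ILL}; we prove it in full. Neither ingredient is new. Our contribution is the observation that, when the replacements are made one at a time in order of execution, these two ingredients are the entire analysis. We are not aware of an earlier proof of this form for either generator.

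\subsection{Technical Overview}

Call each evaluation of a hash function a \emph{query}. Suppose the first $t-1$ queries have been answered by fresh random strings, and let query $t$ be $\bh_i(\bv)$. Its argument $\bv$ is a fresh block that is used nowhere else, and $\bh_i$ has not yet been evaluated. The subtree below the query uses only the hash functions of lower levels. Hence the state in which the machine leaves that subtree is $\phi(\bh_i(\bv))$, for a function $\phi$ that is independent of $\bh_i$ and $\bv$.

This state has $w$ bits, while $\bv$ has $n$ bits. By the leftover hash lemma, even an observer who knows $\bh_i$ can hardly tell it from $\phi$ of a uniform string. The rest of the run, which may reuse $\bh_i$ many times, is such an observer. So query $t$ can be answered by a fresh string too.

\section{Preliminaries}

\paragraph{Notation.}
Elements of $\Sigma=\{0,1\}^n$ are called \emph{blocks}. Random objects are in bold, and $[P]$ is the indicator of the statement $P$. We write
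\[
\dTV(\mathbf a,\mathbf b)=\tfrac12\sum_z\bigl|\Pr[\mathbf a=z]-\Pr[\mathbf b=z]\bigr|
\]
for total variation distance. This distance satisfies the triangle inequality and does not grow when one function is applied to both arguments. A bound on it that holds conditioned on each value of some random variable also holds unconditionally.

\paragraph{Model of Computation.}
A one-pass algorithm that keeps $w$ bits between blocks is a finite state machine (FSM) $Q$ over $\Sigma$ with at most $2^w$ states. We allow its transition function to depend on the position in the input. We write $Q_s(\gamma)$ for the state reached from the start state $s$ after reading $\gamma$. Running times refer to a Word RAM with $\Omega(n)$-bit words and unit-cost arithmetic.

\begin{definition}[$2$-wise independence]
A random function $\bg$ from $\Sigma$ to a finite set $\Gamma$ is \emph{$2$-wise independent} if $(\bg(v),\bg(v'))$ is uniform on $\Gamma^2$ whenever $v\ne v'$. A family is $2$-wise independent if a random member of it is.
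\end{definition}

For the seed length and running time only, we use the family of Dietzfelbinger~\cite[Theorem~3(b)]{Dietzfelbinger}. If $\mathbf a,\mathbf a'$ are independent uniform $2n$-bit integers, then
\begin{equation}\label{eq:family}
    v\ \longmapsto\ \bigl\lfloor \bigl((\mathbf a v+\mathbf a') \bmod 2^{2n}\bigr)/2^n\bigr\rfloor
\end{equation}
is a $2$-wise independent function from $\Sigma$ to $\Sigma$.

\section{HashPRG}

We recall the generator, state our bound on its error, and derive the theorem from that bound. The bound is proved in Section~\ref{sec:analysis}.

\subsection{HashPRG Construction}

Let $b\ge2$ and $k\ge1$. (If $b=1$ or $k=0$, the output is one uniform block.) Draw functions $\bh_i^{(j)}:\Sigma\to\Sigma$, for $0\le i<k$ and $0\le j<b$, independently from a $2$-wise independent family. Put
\[
    \bh_i(v)=\bigl(\bh_i^{(0)}(v),\ldots,\bh_i^{(b-1)}(v)\bigr)
    \qquad\text{and}\qquad
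    \bh=(\bh_0,\ldots,\bh_{k-1}).
\]
Each $\bh_i:\Sigma\to\Sigma^b$ is $2$-wise independent, since its coordinates are $2$-wise independent and are drawn independently. We describe the generator of~\cite{KPTW} as a recursive procedure.
\begin{itemize}
    \item $G_0(v)$ outputs the block $v$.
    \item $G_{i+1}(v)$ makes the \emph{query} $\bh_i(v)$, and then calls $G_i$ on each of the $b$ blocks of the answer, from left to right.
\end{itemize}
HashPRG runs $G_k(\bx)$ on a uniform block $\bx$ independent of $\bh$. We also write $G_k(\bx)$ for the string of $b^k$ blocks that it outputs. The number of queries is
\[
    T=1+b+\cdots+b^{k-1}<b^k .
\]
Throughout, $\bu$ is a uniform string of $b^k$ blocks, independent of $\bh$.

\begin{lemma}\label{lem:main}
For every FSM $Q$ with at most $2^w$ states and every start state $s$,
\[
    \dTV\Bigl(\bigl(\bh,\,Q_s(G_k(\bx))\bigr),\ \bigl(\bh,\,Q_s(\bu)\bigr)\Bigr)\ \le\ \frac T2\cdot 2^{(w-n)/2}.
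\]
\end{lemma}

To state the guarantee for fixed hash functions, define
\[
    e_s(\bh)=\sum_q\bigl|\Pr[Q_s(G_k(\bx))=q\mid\bh]-\Pr[Q_s(\bu)=q]\bigr|,
\]
where $q$ ranges over the states. The matrix norm bounded in~\cite{KPTW} is $\max_s e_s(\bh)$.

\begin{theorem}\label{thm:main}
Let $c=1/9$, let $b^k\le2^{cn}$, and let $Q$ be an FSM with at most $2^{cn}$ states.
\begin{enumerate}
    \item For every start state $s$, we have $\dTV\bigl(Q_s(G_k(\bx)),Q_s(\bu)\bigr)\le2^{-cn}$.
    \item With probability at least $1-2^{-cn}$ over $\bh$, we have $\max_s e_s(\bh)\le2^{-cn}$.
    \item Any output block can be computed by evaluating $k$ of the functions $\bh_i^{(j)}$. With the family~\eqref{eq:family}, this takes time $O(k)$ and the seed has $(4bk+1)n$ bits.
    \item The output distribution is unchanged if the blocks are rearranged by applying a fixed permutation $\pi_i$ to the $i$-th base-$b$ digit of their indices, for each $i$. When $b$ is a power of two, this includes $j\mapsto j\oplus\ell$ for every $0\le\ell<b^k$.
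\end{enumerate}
\end{theorem}

\begin{proof}
The distance in Lemma~\ref{lem:main} equals $\frac12\E[e_s(\bh)]$, so
\[
\E[e_s(\bh)]\le 2^{cn}\cdot2^{(cn-n)/2}=2^{-3cn}.
\]
Dropping $\bh$ from both pairs in the lemma gives item~1. Since $\E[\sum_s e_s(\bh)]\le2^{-2cn}$, Markov's inequality gives item~2.

The last two items are read off the construction, as in~\cite{KPTW}. The block whose index has base-$b$ digits $j_{k-1},\ldots,j_0$ is
\[
    \bh_0^{(j_0)}\bigl(\bh_1^{(j_1)}(\cdots\bh_{k-1}^{(j_{k-1})}(\bx)\cdots)\bigr),
\]
which gives item~3. The rearrangement in item~4 amounts to using $\bh_i^{(\pi_i(j))}$ in place of $\bh_i^{(j)}$, and these functions are independent and identically distributed.
\end{proof}

\subsection{HashPRG Analysis}\label{sec:analysis}

We first bound the effect of replacing one hash value.

\begin{lemma}[cf.~\cite{DS}]\label{lem:hash}
Let $\bg:\Sigma\to\Gamma$ be $2$-wise independent, and let $\bv\in\Sigma$ and $\by\in\Gamma$ be uniform and independent of $\bg$. For every fixed function $\phi$ on $\Gamma$ with at most $2^w$ values,
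\[
    \dTV\Bigl(\bigl(\bg,\,\phi(\bg(\bv))\bigr),\ \bigl(\bg,\,\phi(\by)\bigr)\Bigr)\ \le\ \tfrac12\cdot2^{(w-n)/2}.
\]
\end{lemma}

\begin{proof}
For each value $q$ of $\phi$, let $p_q=\Pr[\phi(\by)=q]$ and $\bp_q=2^{-n}\sum_{v\in\Sigma}[\phi(\bg(v))=q]$. The distance is $\frac12\E[\bD]$, where $\bD=\sum_q|\bp_q-p_q|$. As $\bp_q$ is an average of $2^n$ pairwise independent indicators of mean $p_q$, its variance is at most $2^{-n}p_q$. By Cauchy--Schwarz,
\[
    \E[\bD]^2\ \le\ \E[\bD^2]\ \le\ 2^w\sum_q\Var[\bp_q]\ \le\ 2^{w-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Let $\by_1,\ldots,\by_T\in\Sigma^b$ be uniform and independent of each other and of $(\bh,\bx)$. In \emph{experiment $t$}, for $0\le t\le T$, we run $G_k(\bx)$ but answer its first $t$ queries by $\by_1,\ldots,\by_t$, whatever their arguments. The machine starts in $s$ and reads each block as it is output. Let $\bs_t$ be its final state. Experiment $0$ is the real generator. In experiment $T$ the output is a concatenation of some of the $\by_j$, each used once, so it is uniform and independent of $\bh$. By the triangle inequality it suffices to show, for $1\le t\le T$, that
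\begin{equation}\label{eq:step}
    \dTV\bigl((\bh,\bs_{t-1}),\,(\bh,\bs_t)\bigr)\ \le\ \tfrac12\cdot2^{(w-n)/2}.
\end{equation}

Experiments $t-1$ and $t$ coincide until query $t$, which is made by some call $G_{i+1}(\bv)$. Here $\bv$ is one of the blocks of $(\bx,\by_1,\ldots,\by_{t-1})$. Its position and the level $i$ depend only on $t$, and it is used for nothing but this query. Condition on all the other blocks of $(\bx,\by_1,\ldots,\by_{t-1})$ and on all $\bh_j$ with $j\ne i$. This leaves $\bh_i$, $\bv$ and $\by_t$ independent, with their original distributions. Let $y$ denote the answer to query $t$. There are fixed functions $\phi$ and $\psi$, common to both experiments, with the following properties.
\begin{enumerate}
    \item \emph{The state of $Q$ when the call $G_{i+1}(\bv)$ returns is $\phi(y)$.} Before the call, $Q$ has read only blocks that we have fixed. The blocks it reads during the call are computed from $y$ by $\bh_0,\ldots,\bh_{i-1}$, which we have also fixed.
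    \item \emph{The final state of $Q$ is $\psi(\bh_i,\phi(y))$.} When the call returns, the blocks still waiting to be processed by the enclosing calls are among those we have fixed, and all remaining queries are answered by $\bh$.
\end{enumerate}
The answer $y$ is $\bh_i(\bv)$ in experiment $t-1$ and $\by_t$ in experiment $t$. So $(\bh,\bs_{t-1})$ and $(\bh,\bs_t)$ are obtained by applying one fixed function to
\[
    \bigl(\bh_i,\,\phi(\bh_i(\bv))\bigr)\qquad\text{and}\qquad\bigl(\bh_i,\,\phi(\by_t)\bigr),
\]
respectively. The values of $\phi$ are states of $Q$, so Lemma~\ref{lem:hash} gives~\eqref{eq:step}.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The two remarks below concern only the constants.

\begin{remark}[Comparison with the original tail bound]\label{rem:tail}
The estimate proved in~\cite[Section~3.2]{KPTW} is $\Pr[\max_se_s(\bh)>\varepsilon]\le kT^2\,2^{3w-n}/\varepsilon^2$. Our argument improves it by a factor of $k2^w$. Let $\bP_t$ be the distribution of $\bs_t$ given $\bh$, and let $\bD_t$ be the variable $\bD$ of Lemma~\ref{lem:hash} at step $t$. Given $\bh$ and the conditioned blocks, the distributions of $\bs_{t-1}$ and $\bs_t$ are the images of $(\bp_q)_q$ and $(p_q)_q$ under $\psi(\bh_i,\cdot)$. Averaging over these blocks gives $\|\bP_{t-1}-\bP_t\|_1\le\E[\bD_t\mid\bh]$. As $e_s(\bh)=\|\bP_0-\bP_T\|_1$, Cauchy--Schwarz and Jensen's inequality give
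\[
\E[e_s(\bh)^2]\ \le\ T\sum_{t=1}^T\E[\bD_t^2]\ \le\ T^2\,2^{w-n}.
\]
Markov's inequality for $\sum_se_s(\bh)^2$ now yields $\Pr[\max_se_s(\bh)>\varepsilon]\le T^2\,2^{2w-n}/\varepsilon^2$.
\end{remark}

\begin{remark}[Dependence on $w$]
Lemma~\ref{lem:main} allows $w$ to be nearly as large as $n$, and no bound that reveals $\bh$ can go much further. Consider the machine that stores the last $n+1$ bits it has read. On input $\bu$ its final state is uniform over $2^{n+1}$ values. On input $G_k(\bx)$ it takes at most $2^n$ values once $\bh$ is given. The distance in the lemma is then at least $1/2$.
\end{remark}

\appendix

\section{Nisan's Pseudorandom Generator}

Nisan's generator~\cite{Nisan} is the procedure $G_k$ with $b=2$ and $\bh_i(v)=(v,\bg_i(v))$, where $\bg_0,\ldots,\bg_{k-1}:\Sigma\to\Sigma$ are drawn independently from a $2$-wise independent family. Such an $\bh_i$ is not $2$-wise independent as a map to $\Sigma^2$, but it still satisfies the conclusion of Lemma~\ref{lem:hash}. Indeed, the indicators $[\phi(v,\bg_i(v))=q]$, for $v\in\Sigma$, are pairwise independent. Their means average to $p_q$, because $(\bv,\bg_i(\bv))$ is uniform on $\Sigma^2$. Hence $\bp_q$ again has mean $p_q$ and variance at most $2^{-n}p_q$, which is all that the proof of Lemma~\ref{lem:hash} uses.

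The proof of Lemma~\ref{lem:main} requires only that the $\bh_i$ are independent and satisfy this conclusion. So Nisan's generator fools every FSM with at most $2^w$ states with error at most $\frac12(2^k-1)\,2^{(w-n)/2}$, even when the hash functions are revealed along with the final state.

\end{document}
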